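# Triangle-Free 2-Matching is in NC, and Every Higher Blossom Relaxation is P-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the parallel complexity of the perfect matching linear program when blossom inequalities are imposed only on odd sets of at most $s$ vertices. The level $s=1$ reduces to bipartite matching, which was recently placed in NC. We show that the level $s=3$ is in NC as well: for polynomially bounded weights, an optimal triangle-free 2-matching can be found in any graph. For every odd $s\ge5$, already the feasibility of the program is P-complete.

## 1 Introduction

Whether perfect matchings can be found in NC is a central question about randomness in parallel computation. The problem is in RNC [Lov79, KUW86, MVV87]. Fenner, Gurjar and Thierauf [FGT16] put the bipartite case in quasi-NC by derandomizing the Isolation Lemma, and Svensson and Tarnawski [ST17] did the same for general graphs. In 2026, Chatterjee, Ghosh, Gurjar, Raj and Thierauf [CGGRT26] proved that bipartite matching is in NC; see also [KS26]. General graphs remain open.

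The two cases are separated by Edmonds' blossom inequalities [Edm65], one for each odd set of vertices. Without them, the matching program of any graph reduces to bipartite matching. A natural way forward is to restore these inequalities in order of size. Let $\mathrm{PM}_s(G)$ be the polytope that keeps those for sets of at most $s$ vertices. Optimization is in NC at the bottom level $s=1$ and in quasi-NC at the top level $s\ge n$.

This paper falls short of an NC algorithm for general matching. It settles every fixed level of this hierarchy, and so shows exactly how far the approach goes.

In Sections 3 and 4 we give an NC algorithm for $\mathrm{PM}_3(G)$. Up to scaling, the vertices of this polytope are perfect triangle-free 2-matchings. Cornuéjols and Pulleyblank [CP80] gave a polynomial-time algorithm for this problem, and faster sequential algorithms appear in [BGR10, AB18]. We know of no earlier NC algorithm. The bipartite algorithm does not apply directly, since triangles may share edges and cannot all be replaced by gadgets at once.

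In Section 5 we show that deciding whether $\mathrm{PM}_s(G)$ is empty is P-complete for every odd $s\ge5$. The problem stays P-hard when $s$ is as large as $n^{1-\varepsilon}$. Hence the intermediate levels are harder to parallelize than general matching itself, unless $\mathrm P\subseteq$ quasi-NC.

The main ideas are as follows. Given a feasible point $x$, we build a flow network in which every circulation is a feasible move from $x$, and some circulation covers an $\Omega(1/\log n)$ fraction of the way to the optimum. The network describes alternating walks that remember $O(\log\log n)$ bits about the previous vertex, which is enough to stop them from turning around in a triangle. Then $O(\log^2 n)$ circulation computations give the optimal value. Approximating a local optimization problem by a flow problem and iterating is an idea used by Axiotis et al. [AKM+21] for decomposable submodular minimization. The new ingredient here is a coupling that handles all overlapping triangles together.

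To pass from the value to a solution, we use the girth-doubling argument of [FGT16], in the form for alternating walks from [ST17]. As in [GG17, AV20], the successive faces are computed with an optimization oracle.

For the hardness result, we show that two overlapping blossom inequalities can divide a number by three. Chains of such gadgets encode large capacities in an unweighted graph.

## 2 Preliminaries

### 2.1 Matchings and Complexity

Throughout, $G(V,E)$ is a simple graph with $n$ vertices and $m$ edges. We write $N(v)$ for the neighbors of $v$, $\delta(B)$ for the edges leaving a vertex set $B$, and $E(B)$ for the edges inside $B$. For $x\in\mathbb R^E$ and $D\subseteq E$, let $x(D)=\sum_{e\in D}x_e$.

A *2-matching* gives each edge a value in $\{0,1,2\}$ so that the values at each vertex add up to at most 2. It is *triangle-free* if no triangle has three nonzero edges.

Weights are integers of absolute value at most $W$, where $1\le W\le n^{O(1)}$. P-completeness refers to NC many-one reductions.

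### 2.2 An NC Algorithm for Circulations

**Theorem 2.1** ([CGGRT26]). *In a bipartite graph with polynomially bounded integer weights, a perfect matching of maximum weight can be found in NC, if one exists.*

We use this result through a standard reduction.

**Lemma 2.2.** *In a loopless digraph with polynomially bounded integer capacities and profits, an integral circulation of maximum profit can be found in NC.*

*Proof.* Replace each arc by parallel arcs of capacity one. Form a bipartite graph on two copies of the arc set. Join $a$ to its own copy with weight zero. Join $a$ to every arc leaving its head, with weight equal to the profit of $a$. In a perfect matching, the arcs not matched to themselves form a circulation whose profit is the weight of the matching. Every integral circulation arises in this way. ∎

### 2.3 The Blossom Relaxations

For odd $s$, let $\mathrm{PM}_s(G)$ be the set of $x\in\mathbb R^E$ satisfying

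$$
\begin{aligned}
x_e&\ge0 && e\in E,\\
x(\delta(v))&=1 && v\in V,\\
x(E(B))&\le(|B|-1)/2 && B\subseteq V,\ |B|\text{ odd},\ 3\le|B|\le s.
\end{aligned}
$$

Given the degree equations, the last inequality is equivalent to $x(\delta(B))\ge1$. It is redundant if $B$ induces a bipartite graph, because every edge inside $B$ then meets the smaller side.

So for $s=3$ only triangles matter. The *slack* of a triangle $T$ is $\sigma(T)=1-x(E(T))$.

**Theorem 2.3** ([CP80]). *The convex hull of the triangle-free 2-matchings of $G$ is given by $z\ge0$, $z(\delta(v))\le2$ for all vertices $v$, and $z(E(T))\le2$ for all triangles $T$.*

The polytope $2\cdot\mathrm{PM}_3(G)$ is a face of this hull. Therefore all vertices of $\mathrm{PM}_3(G)$ are half-integral.

## 3 Optimizing with Triangle Constraints

This section and the next prove our algorithmic result.

**Theorem 3.1.** *Given a graph $G$ with polynomially bounded integer weights $w$, one can decide in NC whether $\mathrm{PM}_3(G)$ is empty and, if it is not, find a vertex of maximum weight.*

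We may assume that a perfect matching is given with the input. To see this, let $G^+$ consist of two copies of $G$, with an edge joining the two copies of each vertex. These *rungs* form a perfect matching and lie in no triangle. Put weight $w$ on the first copy, $0$ on the second, and $-(2nW+1)$ on each rung.

By half-integrality, an optimal vertex of $\mathrm{PM}_3(G^+)$ vanishes on all rungs if and only if $\mathrm{PM}_3(G)$ is nonempty. In that case its restriction to the first copy is an optimal vertex of $\mathrm{PM}_3(G)$.

From now on, then, $G$ comes with a perfect matching. In this section we compute the optimal value.

### 3.1 Coupling the Two Ends of an Edge

A point of $\mathrm{PM}_3(G)$ gives each vertex a probability distribution on its neighbors. The triangle inequalities say that the two ends of an edge can draw from these distributions without choosing the same vertex.

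**Lemma 3.2.** *Let $z\in\mathrm{PM}_3(G)$ and $uv\in E$. There is a nonnegative matrix $\pi^z_{uv}(p,q)$, with rows $p\in N(u)\setminus\{v\}$ and columns $q\in N(v)\setminus\{u\}$, such that row $p$ sums to $z_{up}$, column $q$ sums to $z_{vq}$, and $\pi^z_{uv}(p,q)=0$ whenever $p=q$.*

*Proof.* This is a transportation problem. Total supply and total demand are both $t=1-z_{uv}$. By the supply–demand form of Hall's theorem, it suffices that every set of rows has supply at most the demand of the columns it may use.

Two or more rows may together use all columns. So may a single row $p$ that is not adjacent to $v$. For a common neighbor $p$, the condition is $z_{up}\le t-z_{vp}$. This is the inequality of the triangle $uvp$. ∎

The algorithm never computes these matrices. They appear only in the analysis.

### 3.2 Constructing the Network

Give the vertices distinct labels of $\ell=\lceil\log_2n\rceil$ bits, and let $C=2\ell+27$. Fix a point $x\in\mathrm{PM}_3(G)$ and a positive integer $Q$. All slacks below refer to $x$.

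A *step* $(u,v,\tau)$ traverses an edge from $u$ to $v$ with a sign $\tau\in\{+,-\}$. A positive step will increase the value of the edge, and a negative step will decrease it.

Each step has a few *classes*. A class is a pair $(I,O)$ of vertex sets together with a *bound* $b$. It permits the step to be taken when the vertex before $u$ lies in $I$ and the vertex after $v$ lies in $O$.

- **Negative steps.** For each bit position $j$ and each $\beta\in\{0,1\}$, let $I$ be the set of vertices whose $j$-th bit is $\beta$, and let $O=V\setminus I$. The bound is $x_{uv}$. These $2\ell$ classes permit exactly the pairs of distinct vertices.

- **Positive steps.** List the common neighbors $t_1,t_2,\dots$ of $u$ and $v$ so that the slacks $\sigma(uvt_i)$ are nondecreasing. Partition $V$ into $S_1=\{t_1\}$, $S_2=\{t_2\}$ and the rest $S_0$, omitting $S_i$ if $t_i$ does not exist. The classes are the at most nine pairs $(I,O)$ of parts. For $i\in\{1,2\}$, a class *names* $t_i$ if $I$ or $O$ is the part $S_i$. Its *witness* is the first $t_i$ in the list that it does not name. Its bound is the slack of the triangle formed by $u$, $v$ and the witness, or $1$ if there is no witness.

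Two properties of a positive class follow from this definition.

**(a)** *If the class has witness $t$, then $t\notin I\cup O$.* For $t\in\{t_1,t_2\}$ this holds because $t$ is not named. Otherwise both $t_1$ and $t_2$ are named, so $I\cup O=\{t_1,t_2\}$.

**(b)** *If $p\in I$, $q\in O$, and $t\notin\{p,q\}$ is a common neighbor of $u$ and $v$, then the bound is at most $\sigma(uvt)$.* Indeed, $t$ is not named, and the witness has the least slack among the unnamed common neighbors.

A *turn* is a tuple $(p,u,v,\tau)$ with $pu,uv\in E$ and $p\ne v$. It represents the passage from the step $(p,u,-\tau)$ to the step $(u,v,\tau)$.

The network $\mathcal N(x)$ has one node for every turn. For every class $(I,O)$ of every step $(u,v,\tau)$, it also has:

- a *class arc* between two new nodes, with profit $\tau\, w_{uv}$ and capacity $\lfloor Qb/(2C)\rfloor$;
- an arc from each turn $(p,u,v,\tau)$ with $p\in I$ to the tail of the class arc;
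- an arc from the head of the class arc to each turn $(u,v,q,-\tau)$ with $q\in O$.

Arcs of the last two kinds have profit $0$ and capacity $Q$. Let $A=n^{O(1)}$ be an upper bound on the number of arcs that does not depend on $x$.

A directed cycle of $\mathcal N(x)$ traces a closed walk in $G$. The signs of its steps alternate, and it never returns at once along the edge just used. Moreover, the vertices immediately before and after a negative step are different.

For a circulation $g$, let $g^+_e$ be the total flow on the class arcs of the two positive steps along $e$. Define $g^-_e$ likewise.

**Lemma 3.3.** *For every integral circulation $g$ of $\mathcal N(x)$, the point $x'=x+(g^+-g^-)/Q$ lies in $\mathrm{PM}_3(G)$.*

*Proof.* Decompose $g$ into directed cycles of unit flow, and consider their closed walks. Every visit to a vertex uses one positive and one negative step. Hence $x'$ satisfies the degree equations.

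An edge $e$ has $4\ell$ negative class arcs. Thus
$$g^-_e\le4\ell\cdot \frac{Qx_e}{2C}\le Qx_e,$$
and $x'_e\ge0$.

Now fix a triangle $T$. A *run* is a maximal sequence of consecutive steps of a walk along edges of $T$. Three consecutive steps in $T$ must go around $T$, so the vertices before and after the middle step coincide. The middle step therefore cannot be negative. In particular, no walk stays in $T$ throughout.

Suppose a run has more positive than negative steps. Then it begins and ends with a positive step. If it had length at least three, its second step would be a negative middle step. So the run is a single positive step $(u,v,+)$.

The third vertex of $T$ is neither the vertex before this step nor the vertex after it. By (b), the step uses a class with bound at most $\sigma(T)$. There are at most $6\cdot9=54$ positive class arcs along $T$. Hence
$$g^+(E(T))-g^-(E(T))\le54\cdot\frac{Q\,\sigma(T)}{2C}\le Q\,\sigma(T),$$
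which gives $x'(E(T))\le1$. ∎

Next we show that the network contains a good move.

**Lemma 3.4.** *For every $y\in\mathrm{PM}_3(G)$, the network $\mathcal N(x)$ has an integral circulation of profit at least*
$$\frac QC\,w\cdot(y-x)-A^2W.$$

*Proof.* We first define a real flow $f$. Consider an ordered edge $(u,v)$, and vertices $p\in N(u)\setminus\{v\}$ and $q\in N(v)\setminus\{u\}$.

- Send $y_{uv}\,\pi^x_{uv}(p,q)$ units from the turn $(p,u,v,+)$ to the turn $(u,v,q,-)$.
- Send $x_{uv}\,\pi^y_{uv}(p,q)$ units from the turn $(p,u,v,-)$ to the turn $(u,v,q,+)$.

In each case use one class that permits $(p,q)$. Such a class exists whenever the amount is nonzero, since then $p\ne q$.

The flow leaving the turn $(p,u,v,+)$ is
$$y_{uv}\sum_q\pi^x_{uv}(p,q)=y_{uv}\,x_{up}.$$
The flow entering it is
$$x_{pu}\sum_o\pi^y_{pu}(o,v)=x_{pu}\,y_{uv}.$$
The same calculation, with $x$ and $y$ exchanged, applies to negative turns. So $f$ is a circulation.

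The step $(u,v,+)$ carries $y_{uv}(1-x_{uv})$ in total, and the step $(u,v,-)$ carries $x_{uv}(1-y_{uv})$. Counting both directions, we get $f^+-f^-=2(y-x)$. Also, no arc carries more than $1$.

We claim that every class arc carries at most its bound. This is clear for negative classes and for positive classes without a witness. Consider a positive class of $(u,v,+)$ with witness $t$. By (a), it carries only pairs with $t\notin\{p,q\}$. Row $t$ and column $t$ of $\pi^x_{uv}$ meet in a zero entry. The total of $\pi^x_{uv}$ on these pairs is therefore exactly
$$(1-x_{uv})-x_{ut}-x_{vt}=\sigma(uvt).$$
Since $y_{uv}\le1$, the claim follows.

Thus $\frac{Q}{2C}f$ respects the capacities before rounding, and its profit is $\frac QC\,w\cdot(y-x)$. Write it as a nonnegative combination of at most $A$ simple directed cycles, and round each coefficient down. The result is integral, so it also respects the rounded capacities. Each cycle has profit at most $AW$, so the rounding loses at most $A^2W$. ∎

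### 3.3 Computing the Optimal Value

**Lemma 3.5.** *The maximum of $w\cdot x$ over $\mathrm{PM}_3(G)$ can be computed in NC.*

*Proof.* Set $Q=8CA^2W$, and start from the given perfect matching. In each round, find an optimal integral circulation of $\mathcal N(x)$ by Lemma 2.2, and move to the point $x'$ of Lemma 3.3. All coordinates remain multiples of $1/Q$, so each round is in NC.

The weight increases by the profit divided by $Q$. Let $\gamma_i$ be the gap to the optimum after $i$ rounds. Lemma 3.4, applied with an optimal $y$, gives
$$\gamma_{i+1}\le\Big(1-\frac1C\Big)\gamma_i+\frac1{8C}.$$
Since $\gamma_0\le nW$, we have $\gamma_i\le e^{-i/C}nW+1/8$. After $\lceil C\ln(8nW)\rceil=O(\log^2n)$ rounds, the gap is at most $1/4$.

The optimum is a multiple of $1/2$. It is therefore the least multiple of $1/2$ that is at least the final weight. ∎

## 4 Isolating a Vertex

We now find an optimal vertex by descending through $O(\log n)$ faces.

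### 4.1 The Faces

We represent a nonempty face $F$ by listing all edge and triangle inequalities that are tight on the whole of $F$.

**Lemma 4.1.** *Given $F$ and polynomially bounded weights $w$, one can compute in NC the maximum of $w$ on $F$ and the face $F'\subseteq F$ where it is attained.*

*Proof.* Let $\varphi$ be the sum of the slacks of the listed inequalities. It is an affine function with polynomially bounded integer coefficients. It vanishes on $F$ and is at least $1/2$ at every vertex outside $F$. Hence $w'=w-(2nW+1)\varphi$ is maximized over $\mathrm{PM}_3(G)$ exactly on $F'$, with the required value.

Let $\rho$ be the slack of any one inequality, so that $0\le\rho\le1$ on the polytope. At vertices outside $F'$, the function $4w'$ is at least $2$ below its maximum. Thus $\rho$ vanishes on $F'$ if and only if $\max(4w'+\rho)=\max 4w'$. Lemma 3.5 tests this for all inequalities in parallel. ∎

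Let $L(F)$ be the span of the differences of points of $F$. It is the solution space of the homogeneous versions of the degree equations and the listed tight constraints. For a graph $H$, let
$$K(H)=\{d:\ d(\delta(v))=0\text{ for every vertex }v\text{ of }H\}.$$

**Lemma 4.2.** *From $F$ one can construct in NC a simple graph $H$ such that $L(F)$ equals $K(H)$, after deleting the coordinates that vanish on $F$, renaming the others, and changing some signs.*

*Proof.* Let $G_F$ consist of the edges that do not vanish on all of $F$. We consider only vectors supported on $G_F$.

Suppose a listed triangle $uvt$ has an edge $vt$ outside $G_F$. Then $x_{uv}+x_{ut}=1$ on $F$, so no other edge at $u$ belongs to $G_F$. The triangle equation is then the degree equation at $u$, and we may drop it.

Suppose two listed triangles $uvt$ and $uvt'$ in $G_F$ share an edge. Adding their equations shows that no edge at $u$ or $v$ outside these triangles belongs to $G_F$. Hence the sum of the two triangle equations is the sum of the degree equations at $u$ and $v$. So either triangle equation follows from the other.

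It therefore suffices to keep a maximal edge-disjoint family of listed triangles in $G_F$. Such a family is found in NC by a maximal independent set computation [Lub86].

To obtain $H$, replace each kept triangle $uvt$ by a new vertex $c$ adjacent to $u$, $v$ and $t$. Set $d_{cu}=-d_{vt}$, and similarly for the other two new edges. The degree equation at $c$ is then the triangle equation. Under this equation, $d_{cu}=d_{uv}+d_{ut}$, so the degree equations at the old vertices are unchanged. ∎

### 4.2 Constructing the Weight Assignment

Call an integer vector *$r$-short* if it is nonzero and has $\ell_1$-norm at most $r$.

**Lemma 4.3.** *Let $r\ge2$ be even, and suppose $L(F)$ has no $r$-short vector. Then one can compute in NC polynomially bounded integer weights that are not orthogonal to any $2r$-short vector of $L(F)$.*

*Proof.* By Lemma 4.2 we may work in $K(H)$. A *state* is a vertex of $H$ together with the sign of the next step. The *vector* of an alternating walk counts its traversals of each edge with their signs.

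If two alternating walks have the same initial state and the same final state, their vectors differ by an element of $K(H)$. For each ordered pair of states, fix a shortest alternating walk between them, if there is one. Let $\mathcal L$ be the set of nonzero sums of four vectors of these fixed walks. This set has polynomial size and polynomially bounded entries, and it is computable in NC.

Let $d\in K(H)$ be $2r$-short. Take $|d_e|$ copies of each edge $e$, with the sign of $d_e$. Each vertex meets equally many positive and negative copies, so the copies split into closed alternating walks. Each walk gives a nonzero vector of $K(H)$ whose norm is its length. That length exceeds $r$, so there is only one walk.

Cut this walk into four pieces of length at most $r/2$. The vector of each piece differs from that of the corresponding fixed walk by an integer vector of $K(H)$ of norm at most $r$. The difference is therefore zero. Hence $d\in\mathcal L$.

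Number the edges of $H$ from $1$ to at most $m$. Choose a polynomially bounded prime $P$ that exceeds $m|\mathcal L|$ and the absolute values of all entries in $\mathcal L$. For each $d\in\mathcal L$, the polynomial $\sum_i d_iX^i$ is nonzero modulo $P$ and has at most $m$ roots. Some residue $a$ is a root of none of these polynomials, and we find one by trying all residues in parallel. The weights $a^i\bmod P$ have the required property. ∎

*Proof of Theorem 3.1.* Compute the optimal face $F_0$ for the input weights. As the graph of Lemma 4.2 is simple, $L(F_0)$ has no $2$-short vector.

Suppose $L(F_i)$ has no $2^{i+1}$-short vector. Take the weights $w_i$ from Lemma 4.3, and use Lemma 4.1 to compute the face $F_{i+1}\subseteq F_i$ maximizing them. The space $L(F_{i+1})$ lies in $L(F_i)$ and is orthogonal to $w_i$. Hence it has no $2^{i+2}$-short vector.

Two distinct vertices $x,x'$ of a face give a $2n$-short vector $2(x-x')$. After $\lceil\log_2n\rceil$ rounds, the face is therefore a single vertex. We read off its coordinates by maximizing each $x_e$ over it. ∎

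## 5 Larger Blossoms

The situation changes as soon as sets of five vertices are included.

**Theorem 5.1.** *For every fixed odd $s\ge5$, deciding whether $\mathrm{PM}_s(G)$ is nonempty is P-complete.*

The problem is in P, since the linear program has polynomial size. For hardness we use the following result.

**Theorem 5.2** ([LW90]). *Given a directed network with integer capacities and an integer $k$, all in binary, it is P-complete to decide whether the maximum flow is at least $k$.*

### 5.1 A Gadget that Divides by Three

The gadget has two vertices $u,v$ joined by three internally disjoint paths. Two of them, $u\,p_i\,q_i\,v$ for $i=1,2$, have length $3$. The third has even length $s-3$, and we call its second vertex $c$.

The gadget meets the rest of the graph only through an *input edge* at $u$ and an *output edge* at $c$. It has exactly two odd cycles, both of length $s$. Their union has $s+2$ vertices, so its blossom inequality is not imposed.

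**Lemma 5.3.** *Give the input edge value $1-t$ and the output edge value $z$, where $t,z\in[0,1]$. These values extend to nonnegative values on the gadget satisfying its degree equations and the blossom inequalities of its two odd cycles if and only if $t/3\le z\le t$.*

*Proof.* The degree equations at $p_i$ and $q_i$ force $x_{up_i}=x_{q_iv}$. Call this value $\alpha_i$, and let $\alpha=\alpha_1+\alpha_2$.

On the third path, the edge at $v$ has value $1-\alpha$. Values alternate along the $s-4$ edges from $v$ to $c$, and $s-4$ is odd. So the edge entering $c$ from this side also has value $1-\alpha$.

The equation at $u$ gives $x_{uc}=t-\alpha$. The equation at $c$ then gives
$$\alpha=\frac{t+z}2,\qquad x_{uc}=\frac{t-z}2.$$
Thus $z\le t$ is necessary.

In cut form, the two blossom inequalities are
$$z+(1-t)+2\alpha_i\ge1,\qquad i=1,2.$$
Their sum is $2z-2t+(t+z)\ge0$, that is, $z\ge t/3$.

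Conversely, if $t/3\le z\le t$, then $\alpha_1=\alpha_2=(t+z)/4$ satisfies all the constraints. ∎

A *chain of length $j$* consists of $j$ gadgets. The first has no input edge, which amounts to $t=1$. The output edge of each gadget but the last meets the input edge of the next at a new vertex of degree two.

By Lemma 5.3, the outputs satisfy $1/3\le z_1\le1$ and $z_i/3\le z_{i+1}\le z_i$. Hence the last output is always at least $3^{-j}$, and this value is attainable.

### 5.2 The Reduction

We first turn the flow problem into a transportation problem. Let $c_a$ be the capacity of arc $a$. Give each node $v$ a supply $b_v$ equal to the total capacity entering it, increased by $k$ at the source and decreased by $k$ at the sink. If a supply is negative, the answer is no.

Make each arc $a$ a customer with demand $c_a$, who may be served by the two ends of $a$. If the tail serves $f_a$ and the head serves $c_a-f_a$, then the load on $v$ is its entering capacity plus the net outflow of $f$ at $v$. Total supply equals total demand. So all customers can be served exactly when a flow of value $k$ exists.

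Choose $h\ge1$ minimal with $3^h\ge k+\sum_ac_a$. Raise every supply to $3^h$, and give node $v$ a private customer with demand $3^h-b_v$. Divide all amounts by $3^h$. Every supply is now $1$.

Using ternary expansion, write each demand as a sum of at most $2h+1$ numbers $3^{-j}$ with $1\le j\le h$. Replace the customer by one customer per summand, with the same allowed suppliers. These operations preserve feasibility and can be done in NC.

We construct $G$ as follows.

1. Take a vertex for every supplier and every customer. Join each customer to its allowed suppliers.
2. Join each supplier by one edge to a private cycle of length $s+2$.
3. For each customer with demand $3^{-j}$, add a chain of length $j$. Its last output edge ends at a new vertex, which is also joined to the customer.

The graph in item 1 is bipartite. Every edge outside this graph, the gadgets and the private cycles is a bridge. Hence the only odd cycles of length at most $s$ are those in the gadgets.

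An odd set of at most $s$ vertices therefore either induces a bipartite graph or is the vertex set of one of these cycles. So the only blossom inequalities that matter are those treated in Lemma 5.3.

Suppose $x\in\mathrm{PM}_s(G)$. If a chain has last output $z$, the edge joining it to its customer has value $1-z$. The edges from that customer to its suppliers thus have total value $z\ge3^{-j}$. At each supplier, these edges have total value at most $1$. Hence the transportation problem is feasible.

Conversely, take a solution that meets all demands exactly, and use it on the edges of item 1. Give each chain its minimum output. If a supplier has unused supply $t$, put $t$ on the edge to its private cycle. Starting from the attachment vertex, give that cycle the alternating values $(1-t)/2$ and $(1+t)/2$. The result lies in $\mathrm{PM}_s(G)$. This proves Theorem 5.1.

## 6 Extensions and Related Problems

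### 6.1 Non-Perfect 2-Matchings

Use the graph $G^+$ from Section 3, with weight $w$ on both copies of $G$ and weight zero on the rungs. Half of any triangle-free 2-matching of $G$ can be placed on both copies and completed by the rungs to a point of $\mathrm{PM}_3(G^+)$. Conversely, twice a vertex of this polytope restricts to a triangle-free 2-matching on each copy. An optimal vertex thus gives an optimal 2-matching.

**Corollary 6.1.** *In any graph with polynomially bounded integer weights, a maximum-weight triangle-free 2-matching can be found in NC.*

### 6.2 Growing Blossom Size

For a flow instance of length $N$, the graph in Section 5 has at most $s\cdot N^{O(1)}$ vertices. Taking $s$ to be a sufficiently large power of $N$, rounded to an odd integer, gives the following.

**Corollary 6.2.** *For every $\varepsilon>0$, deciding whether $\mathrm{PM}_s(G)$ is nonempty is P-hard on inputs $(G,s)$ with $s\ge n^{1-\varepsilon}$.*

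For $s\ge n$, this is the perfect matching problem, which is in quasi-NC [ST17].

## Discussion

Perfect matching in general graphs is still not known to be in NC. Theorem 5.1 shows that, unless $\mathrm P=\mathrm{NC}$, it cannot be reached by solving larger and larger blossom relaxations exactly.

The hardness proof uses exponentially small values. It leaves open whether $\mathrm{PM}_5(G)$ can be optimized in NC to within an inverse polynomial error.

It also leaves room for relaxations lying between $\mathrm{PM}_s(G)$ and the perfect matching polytope. A concrete question is whether, for every fixed $s$, an NC algorithm can either produce a point of $\mathrm{PM}_s(G)$ or correctly report that $G$ has no perfect matching. Theorem 3.1 does this for $s=3$.
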